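\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Sph}{\mathbb S}
\newcommand{\F}{\mathbb F_3}
\newcommand{\Jconn}{\mathrm j^2}
\newcommand{\tmf}{\mathrm{tmf}}
\newcommand{\BP}{\mathrm{BP}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\E}{\mathcal E_2}
\newcommand{\Pp}{\mathcal P}
\DeclareRobustCommand{\xclass}{x_{153,3}}

\title[A short proof of permanence in the 153-stem]
{A short proof of the permanence and\\
periodicity of \texorpdfstring{$\xclass$}{x153,3} at the prime three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

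\begin{abstract}
Wan proved that the class $\xclass$ in the $3$-primary Adams--Novikov
spectral sequence survives, and that each of its representatives begins
a $144$-periodic family of classes of order three. We give a shorter
proof. A representative is constructed as the Spanier--Whitehead pairing
of two classes in stems $79$ and $80$, so no differential on $\xclass$
has to be examined. One identity in the cobar complex shows that
$\alpha_1$ carries the $k$th member of the family to
$\beta_5\beta_{6+9k/3}$ modulo higher filtration, and this detects the
whole family. A vanishing line, proved by hand, replaces most of the
computer data.
\end{abstract}

\maketitle

\section{Introduction}

The Adams--Novikov $E_2$-page of the $3$-local sphere has a generator
$\xclass$ in stem $153$ and filtration $3$. Whether it survives, and
whether it starts a family of period $144$, was Question~3.15 of Carrick
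and Davies \cite{CD}. Wan \cite{Wan} answered both parts affirmatively.
We reprove his theorem in full, starting from a direct construction of
the homotopy class out of the known stems below $83$.

All spectra are localized at $3$. Let $\Sph$ be the sphere, $M=\Sph/3$
the Moore spectrum, and $v_1\colon\Sigma^4M\to M$ the Adams map. For
$j\geq1$ the spectrum $M_j$ is the cofiber of $v_1^j$, so $M_1$ is the
Smith--Toda complex $V(1)$. We name the maps in the cofiber sequences
\[
\Sph\xrightarrow{3}\Sph\xrightarrow{q_0}M\xrightarrow{\partial_0}\Sigma\Sph,
\qquad
\Sigma^{4j}M\xrightarrow{v_1^j}M\xrightarrow{q_j}M_j
\xrightarrow{\partial_j}\Sigma^{4j+1}M
\]
as shown. For a spectrum $N$, put
\[
\E(n,f;N)=\Ext^{f,n+f}_{\BP_*\BP}(\BP_*,\BP_*N),
\]
and let $F^f\pi_nN$ be the Adams--Novikov filtration, with quotients
$\gr^f\pi_nN$. We omit $N$ when it is the sphere. The two cofiber
sequences give connecting homomorphisms $\delta_0$ and $\delta_j$ on
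$\E$, and $\beta_{i/j}=\delta_0\delta_j(v_2^i)$ whenever $v_2^i$ is
invariant modulo $(3,v_1^j)$. As usual $\beta_i=\beta_{i/1}$, and a
permanent cycle shares its name with a homotopy class that it detects.

The detecting spectrum is the height-two image-of-$J$ spectrum $\Jconn$
of \cite{CD}. It is a ring spectrum whose homotopy, in the stems that
concern us, is that of the fiber of $\psi^2-1$ on $3$-complete
topological modular forms $\tmf$. Write $h\colon\pi_*\Sph\to\pi_*\Jconn$
for the map induced by the unit and
$\partial\colon\pi_{n+1}\tmf\to\pi_n\Jconn$ for the boundary. The symbols
$\alpha$, $\beta$, and $\Delta$ have their usual meanings for $\tmf$.

Belmont and Shimomura \cite[Corollary~4.7]{BS} constructed a self-map
$V\colon\Sigma^{144}M_3\to M_3$ that induces multiplication by $v_2^9$ on
$\BP$-homology. A class $z\in\pi_{167}M_3$ therefore determines a sequence
\begin{equation}\label{eq:family}
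X_k=\partial_0\partial_3(V^kz)\in\pi_{153+144k}\Sph,\qquad k\geq0.
\end{equation}
If no $X_k$ is zero, the sequence is a \emph{$v_2^9$-periodic family}
beginning with $X_0$.

\begin{theorem}\label{thm:main}
The class $\xclass$ is a permanent cycle, and it generates
$\gr^3\pi_{153}\Sph\cong\mathbb Z/3$. Each representative of $\xclass$
has order three and is the first term $X_0$ of a $v_2^9$-periodic family
\eqref{eq:family} in which every $X_k$ has order three, has filtration
exactly three, and satisfies
\[
h(X_k)=\pm\partial\bigl(\beta\Delta^{6(k+1)}\bigr)\neq0 .
\]
Moreover,
\begin{equation}\label{eq:main-relation}
\alpha_1X_k\equiv\pm\beta_5\beta_{6+9k/3}\pmod{F^8\pi_{156+144k}\Sph}.
\end{equation}
\end{theorem}

Apart from \eqref{eq:main-relation}, this is \cite[Theorem~1.1]{Wan}. The
case $k=0$ of \eqref{eq:main-relation} is, on the $E_2$-page, the relation
by which Carrick and Davies identify $\xclass$ \cite[Remark~3.14]{CD}.

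Wan's is the only earlier proof known to us. He excludes $d_5$, $d_9$, and
$d_{13}$ on $\xclass$ by three separate arguments, and then excludes a
hidden extension by three, one filtration at a time. He detects the
iterates by comparing $V$ with the action of a periodicity class in
$\pi_{144}(\Jconn/27)$, which requires multiplicative structures on Moore
spectra and homotopy calculations for $\tmf\wedge M_j$. Here a single
pairing gives both the permanence and a representative of order three.
The detection follows from \eqref{eq:main-relation}, because the products
on its right side were already known to be nonzero in $\pi_*\Jconn$.

Several ideas are borrowed. Behrens and Pemmaraju, who credit Shimomura,
use the self-duality of $V(1)$ to construct $\beta_{9t+2}$ and
$\beta_{9t+6}$ \cite[proof of Corollary~1.2]{BP}. What we add is to perform
the pairing over the cofiber of a class in stem $75$, where a missing
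factor comes into existence. The three-cell complex of
Section~\ref{sec:beta} is the one in Ravenel's method of descent
\cite[Chapter~7]{Rav}, and vanishing lines for the cofiber of $\beta_1$
appear in \cite[\S12]{BHS}. We keep two steps of Wan's argument, and give
their proofs. One is the differential in Lemma~\ref{lem:data}(3). The
other is the plan of lifting to $M_3$ through the $\beta_1$-divisibility
of $F^6\pi_{158}M$, which we obtain from a general comparison and a single
product in the tables.

Section~\ref{sec:data} lists the input and proves the cobar identity.
Section~\ref{sec:perm} constructs the class. Section~\ref{sec:beta} shows
that elements of high filtration are divisible by $\beta_1$. This is
applied in Section~\ref{sec:three} to the order of an arbitrary
representative, and in Section~\ref{sec:lift} to its lift.
Section~\ref{sec:detect} finishes the proof.

\section{The required groups and products}\label{sec:data}

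Each spectrum $N$ whose spectral sequence we use has $\BP_*N$ concentrated
in nonnegative degrees divisible by four. Hence $\E(n,f;N)=0$ unless
$4\mid n+f$ and $3f\leq n$. The filtration of each homotopy group is
finite, and the first possible differential is $d_5$. In particular no
differential hits a filtration $f\leq4$. For such $f$ with $4\mid n+f$, an
element $a\in F^f\pi_nN$ has a \emph{leading class} $[a]\in\E(n,f;N)$,
which is zero exactly when $a\in F^{f+4}\pi_nN$. If $f\leq3$, this applies
to all of $\pi_nN$. Leading classes are natural and respect products with
elements of $\pi_*\Sph$. With suitable sign conventions, the geometric
boundary theorem \cite[Theorem~2.3.4]{Rav} gives
$[\partial_ja]=\delta_j[a]$ for $j\geq0$.

We use the following published results.

\begin{enumerate}
\item[(a)] \emph{Low stems} \cite[Table~A3.4]{Rav}. The group $\pi_n\Sph$
is zero for $n=1,2,4,5,6,17,18,77$, and $\beta_1^6=0$. The groups
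$\pi_{78}\Sph$ and $\pi_{82}\Sph$ have order three and are generated by
$\beta_1x_{68}$ and $\beta_{6/3}$. There is a class
$x_{75}\in\langle\alpha_1,\alpha_1,x_{68}\rangle$ of filtration five.
Since $\beta_1=\langle\alpha_1,\alpha_1,\alpha_1\rangle$, a shuffle gives
\begin{equation}\label{eq:78}
\pi_{78}\Sph=\F\{\alpha_1x_{75}\}.
\end{equation}

\item[(b)] \emph{Permanent cycles.} There is a class $\xi\in\pi_{80}M_1$
with $[\xi]=v_2^5$, and $\beta_5$ and $\beta_{10}$ are permanent cycles
\cite{Oka}\cite[Corollary~1.2 and its proof]{BP}. So are the classes
$\beta_{6+9k/3}$ for $k\geq0$ \cite[Theorem~5.1]{BS}.

\item[(c)] \emph{The $1$-line and the $2$-line}
\cite[Theorems~2.2 and~2.6]{MRW}. For $m\geq1$ the image of $\E(4m-1,1)$
under $q_0$ is spanned by $v_1^{m-1}\alpha_1$. Also
$\E(154,2)=\F\{\beta_{10}\}$ and $\E(166,2)=0$.

\item[(d)] \emph{The detector} \cite{CD}. For $k\geq0$,
\[
\pi_{153+144k}\Jconn=\F\{\partial(\beta\Delta^{6k+6})\},\qquad
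\pi_{156+144k}\Jconn=\F\{\partial(\alpha\beta\Delta^{6k+6})\}.
\]
The second generator has filtration exactly four in the modified
Adams--Novikov filtration of $\Jconn$, and $h$ does not lower filtration
\cite[\S2]{CD}. By \cite[Theorem~B and the paragraph after it]{CD}, the
product $\beta_5\beta_{6+9k/3}$ is nonzero in $\pi_*\Jconn$. Thus
\begin{equation}\label{eq:detector}
h(F^5\pi_{156+144k}\Sph)=0,\qquad h(\beta_5\beta_{6+9k/3})\neq0 .
\end{equation}
It follows that $\beta_5\beta_{6+9k/3}$ is nonzero in $\E(156+144k,4)$.
\end{enumerate}

The next lemma contains all the machine calculation that we need. It
rests on entries in the $E_2$ tables of Belmont and Wang \cite{Bel}. We
have not rerun their program. The entries are quoted as they are recorded
in \cite[\S2, \S4, and Table~1]{Wan}.

\begin{lemma}\label{lem:data}\leavevmode
\begin{enumerate}
\item $\E(153,3)=\F\{\xclass\}$.
\item $\E(153,7)$ is an $\F$-vector space, and $\E(153,15)=0$.
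\item The differential $d_5$ is injective on $\E(153,11)$.
\item Multiplication by $\beta_1$ maps $\E(148,4;M)$ onto $\E(158,6;M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (1) and (2) are read directly from the tables.

For (3) we follow \cite[\S4]{Wan}. In the notation of the tables,
$\E(153,11)$ is spanned by $\beta_4u$, where $u=\texttt{[9-6]}$ lies in
bidegree $(95,9)$, and $\E(94,14)$ is spanned by $u'=\texttt{[14-3]}$. The
products $\alpha_1\beta_1^2\beta_{3/3}u$ and $\beta_4u'$ are, up to sign,
the independent classes \texttt{[16-9]} and \texttt{v2\string^3[16-3]}.
Since $d_5\beta_4=\pm\alpha_1\beta_1^2\beta_{3/3}$ \cite[Table~1]{BS} and
$d_5u$ is a multiple of $u'$, the Leibniz rule gives $d_5(\beta_4u)\neq0$.

For (4), the tables give $\E(158,6)/3=0$, so $\delta_0$ identifies
$\E(158,6;M)$ with the subgroup of $\E(157,7)$ killed by $3$. This subgroup
is spanned by \texttt{v2\string^3v3\string^1[7-3]}, which is $\pm\beta_1$
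times the class \texttt{v2\string^3v3\string^1[5-3]} in $\E(147,5)$. The
latter has order three, so it lifts to $\E(148,4;M)$.
\end{proof}

The following identity drives both the construction and the detection.

\begin{lemma}\label{lem:cobar}
For every $k\geq0$ we have
\begin{equation}\label{eq:cobar}
\alpha_1v_2^{5+9k}=\pm q_1\delta_3(v_2^{6+9k})
\quad\text{in }\E(83+144k,1;M_1).
\end{equation}
There is a class $w\in\E(159,1;M_1)$ such that $\delta_0\delta_1w=\xclass$
and
\begin{equation}\label{eq:product}
\alpha_1\cdot\delta_0\delta_1(v_2^{9k}w)=\pm\beta_5\beta_{6+9k/3}
\quad\text{for every }k\geq0.
\end{equation}
\end{lemma}

\begin{proof}
The right unit satisfies \cite[\S4.3]{Rav}
\begin{align*}
\eta_R(v_2)&\equiv v_2+v_1t_1^3-v_1^3t_1 &&\bmod 3,\\
\eta_R(v_3)&\equiv v_3+v_2t_1^9-v_2^3t_1 &&\bmod (3,v_1).
\end{align*}
By the first formula,
$\eta_R(v_2^{6+9k})\equiv v_2^{6+9k}+2v_1^3v_2^{3+9k}t_1^9$ modulo
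$(3,v_1^4)$. So $q_1\delta_3(v_2^{6+9k})$ is represented by
$\pm v_2^{3+9k}t_1^9$. By the second, the coboundary of $v_2^{2+9k}v_3$
modulo $(3,v_1)$ is $v_2^{3+9k}t_1^9-v_2^{5+9k}t_1$. This proves
\eqref{eq:cobar}.

From \eqref{eq:78} and $\pi_{77}\Sph=0$ we get
\begin{equation}\label{eq:78M}
\pi_{78}M=\F\{q_0\alpha_1x_{75}\}=F^6\pi_{78}M .
\end{equation}
The homotopy class $v_1q_0\beta_5$ therefore has zero leading class. That
is, $v_1q_0\beta_5=0$ in $\E(78,2;M)$, and so $q_0\beta_5=\delta_1\theta$
for some $\theta\in\E(79,1;M_1)$. Put $w=v_2^5\theta$ and
$m_k=\delta_3(v_2^{6+9k})$. The map $\delta_1$ is linear over
$\E(*,*;M)$, and $\delta_0$ is linear over $\E(*,*)$. Hence
\eqref{eq:cobar} gives
\[
\alpha_1\,\delta_0\delta_1(v_2^{9k}w)
=\pm\delta_0\delta_1(q_1m_k\cdot\theta)
=\pm\delta_0(m_k\cdot q_0\beta_5)
=\pm\beta_{6+9k/3}\beta_5 .
\]
The right side is nonzero by (d). Taking $k=0$ and using
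Lemma~\ref{lem:data}(1), we find $\delta_0\delta_1w=\pm\xclass$. Change
the sign of $w$ if necessary.
\end{proof}

\section{Permanence}\label{sec:perm}

The class $w$ is the product of $v_2^5$ and $\theta$. The first factor is
realized by $\xi$. The obstruction to realizing the second is
$v_1q_0\beta_5$, which by \eqref{eq:78M} is a multiple of $x_{75}$. We
remove the obstruction by coning off $x_{75}$. It turns out that this does
not change the $153$-stem.

\begin{proposition}\label{prop:perm}
There is a class $X\in\pi_{153}\Sph$ with $3X=0$ and $[X]=\xclass$.
\end{proposition}

\subsection{The cofiber of \texorpdfstring{$x_{75}$}{x75}}

Let $c\colon\Sph\to C$ be the cofiber of $x_{75}$. In the exact sequence
\[
\pi_{78}\Sph\xrightarrow{x_{75}}\pi_{153}\Sph\xrightarrow{c}\pi_{153}C
\longrightarrow\pi_{77}\Sph=0,
\]
the first map is zero by \eqref{eq:78}, because a class of odd degree has
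square zero. Thus
\begin{equation}\label{eq:iso}
c\colon\pi_{153}\Sph\xrightarrow{\ \cong\ }\pi_{153}C .
\end{equation}
Since $x_{75}$ has filtration greater than one, $\BP_*C$ splits as a
comodule into $\BP_*\oplus\Sigma^{76}\BP_*$. So $c$ is also injective on
$\E$.

By \eqref{eq:78M}, the class $v_1q_0\beta_5$ maps to zero in
$\pi_{78}(M\wedge C)$. Exactness gives a class
\[
\eta\in\pi_{79}(M_1\wedge C)\quad\text{with}\quad
\partial_1\eta=q_0(c\beta_5)\in\pi_{74}(M\wedge C).
\]

\subsection{The pairing}

The Spanier--Whitehead dual of $M$ is $\Sigma^{-1}M$, with $q_0$ dual to
$\pm\partial_0$. As $[\Sigma^4M,M]\cong\F$, the dual of $v_1$ is
$\pm v_1$. Therefore the dual of $M_1$ is $\Sigma^{-6}M_1$, with $q_1$
dual to $\pm\partial_1$. Smashing the evaluation maps with $C$ gives
$\pi_*\Sph$-bilinear pairings
\begin{align*}
\langle-,-\rangle_0&\colon\pi_aM\otimes\pi_b(M\wedge C)\to\pi_{a+b-1}C,\\
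\langle-,-\rangle_1&\colon\pi_aM_1\otimes\pi_b(M_1\wedge C)\to\pi_{a+b-6}C .
\end{align*}
The two duality statements say that
\begin{equation}\label{eq:adjoint}
\langle m,q_0s\rangle_0=\pm(\partial_0m)\,s,\qquad
\langle q_1m,t\rangle_1=\pm\langle m,\partial_1t\rangle_0
\end{equation}
for $m\in\pi_*M$, $s\in\pi_*C$, and $t\in\pi_*(M_1\wedge C)$. If the first
argument of a pairing lies in $F^f$, then so does its value.

Use \eqref{eq:iso} to define $X\in\pi_{153}\Sph$ by
\[
cX=\langle\xi,\eta\rangle_1 .
\]
Three times the identity of $M_1$ vanishes on $M$, so it factors through a
map $\Sigma^5M\to M_1$. Such a map is null because
$\pi_5M_1=\pi_6M_1=0$. Hence $3\xi=0$, and \eqref{eq:iso} gives $3X=0$.

\subsection{The leading class}

Since $\beta_{6/3}$ has order three, there is $m\in\pi_{83}M$ with
$\partial_0m=\beta_{6/3}$. The difference $[m]-\delta_3(v_2^6)$ is killed
by $\delta_0$. By (c) it is a multiple of $v_1^{20}\alpha_1$, so it is
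killed by $q_1$. Now \eqref{eq:cobar} shows that
$[\alpha_1\xi]=\pm[q_1m]$, which means that
\[
\alpha_1\xi\equiv\pm q_1m\pmod{F^5\pi_{83}M_1}.
\]
Pair this with $\eta$ and apply \eqref{eq:adjoint}. Modulo
$F^5\pi_{156}C$ we obtain
\[
c(\alpha_1X)=\pm\langle\alpha_1\xi,\eta\rangle_1
\equiv\pm\langle q_1m,\eta\rangle_1
=\pm\langle m,q_0(c\beta_5)\rangle_0
=\pm c(\beta_{6/3}\beta_5).
\]
Because $c$ is injective on $\E$, it follows that
$\alpha_1[X]=\pm\beta_5\beta_{6/3}$ in $\E(156,4)$. This is nonzero by
(d), so $[X]=\pm\xclass$ by Lemma~\ref{lem:data}(1). Replacing $X$ by $-X$
if necessary proves Proposition~\ref{prop:perm}.

\section{Divisibility by \texorpdfstring{$\beta_1$}{beta1} in high
filtration}\label{sec:beta}

In this section $N$ is $\Sph$ or $M$. Let $Y'=\Sph\cup_{\alpha_1}e^4$ and
$Y=Y'\cup e^8$ be the $4$-skeleton and the $8$-skeleton of $\BP$. Then
$\BP_*Y$ is the subcomodule of $\BP_*\BP$ with basis $1,t_1,t_1^2$.

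\begin{lemma}\label{lem:vanishing}
The group $\E(n,s;Y\wedge N)$ is zero if $n<17s-8$. It is also zero if
$s=9$ and $n\leq155$.
\end{lemma}

\begin{proof}
Put $I=(3,v_1,v_2,\dots)$, $\Pp=\BP_*\BP/I=\F[t_1,t_2,\dots]$, and
$L=\BP_*Y/I$. It is enough to prove the same vanishing for
$\Ext_{\Pp}(\F,L)$. Indeed, the $I$-adic filtration of $\BP_*/3$ is finite
in each degree, and its quotients are $\Pp$-comodules built from
nonnegative suspensions of $\F$. This gives the case $N=M$. The case
$N=\Sph$ follows, since $\E(n,s;Y)$ is finitely generated and its quotient
by $3$ embeds in $\E(n,s;Y\wedge M)$.

Use the May filtration in which $t_i^{3^j}$ has weight $2i-1$
\cite[Theorem~3.2.3]{Rav}. The associated graded of $\Pp$ is a tensor
product of truncated polynomial algebras on these elements, now primitive,
and that of $L$ is the factor generated by $t_1$. So the May spectral
sequence for $\Ext_{\Pp}(\F,L)$ starts from
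\[
\bigotimes_{(i,j)\neq(1,0)}\Lambda(h_{i,j})\otimes\F[b_{i,j}].
\]
Here $h_{i,j}$ has filtration $1$ and stem $2\cdot3^j(3^i-1)-1$, while
$b_{i,j}$ has filtration $2$ and stem $2\cdot3^{j+1}(3^i-1)-2$. The
quantity $n-17s$ equals $-6$ for $h_{1,1}$, $-2$ for $h_{2,0}$, and $0$
for $b_{1,1}$. It is at least $12$ for every other generator. Every
monomial thus has $n-17s\geq-8$, which is the first assertion.

If $s=9$ and $n\leq155$, then $n-17s\leq2$, and the only monomials are
$b_{1,1}^4h_{1,1}$ and $b_{1,1}^4h_{2,0}$. Write $h_j$ and $b_j$ for the
usual classes in $\Ext_{\Pp}(\F,\F)$ detected by $h_{1,j}$ and $b_{1,j}$.
The first assertion shows that $h_{1,1}$ and $h_{2,0}$, in stems $11$ and
$15$, survive to classes $y_1,y_2\in\Ext^1_{\Pp}(\F,L)$. It also shows
that $b_0y_1=b_0y_2=0$. The groups in question are spanned by $b_1^4y_1$
and $b_1^4y_2$, so it suffices to know that $b_0$ divides $b_1^4$. This is
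a standard consequence of the Cartan formula for algebraic Steenrod
operations \cite[Theorem~A1.5.2]{Rav}. Applying $\beta P^0$ to $h_0h_1=0$
gives $h_1b_1=\pm b_0h_2$, and applying $\beta P^1$ to that gives
$b_1^4=\pm b_0^3b_2$.
\end{proof}

\begin{lemma}\label{lem:range}
Suppose that $n<17s-22$ or that $(n,s)=(158,10)$. Then multiplication by
$\beta_1$ maps $\E(n-10,s-2;N)$ onto $\E(n,s;N)$, and it is injective on
$\E(n-11,s-1;N)$.
\end{lemma}

\begin{proof}
The cofiber sequences $Y'\to Y\to\Sigma^8\Sph$ and
$\Sph\to Y\to\Sigma^4Y'$ induce short exact sequences on
$\BP_*(-\wedge N)$. The composite of their connecting homomorphisms,
\[
\E(n-10,s-2;N)\longrightarrow\E(n-3,s-1;Y'\wedge N)\longrightarrow\E(n,s;N),
\]
is multiplication by $\pm\langle\alpha_1,\alpha_1,\alpha_1\rangle=\pm\beta_1$.
The cokernels of these two maps embed in $\E(n-3,s-1;Y\wedge N)$ and
$\E(n,s;Y\wedge N)$. The same two groups map onto the kernels of the two
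connecting homomorphisms whose composite starts at $\E(n-11,s-1;N)$. Both
groups are zero by Lemma~\ref{lem:vanishing}.
\end{proof}

The passage to homotopy is formal.

\begin{lemma}\label{lem:compare}
Fix $n$ and $f$. Suppose that multiplication by $\beta_1$ maps onto
$\E(n,s;N)$ for all $s\geq f$, and is injective on $\E(n-11,s;N)$ for all
$s\geq f+3$. Then $F^f\pi_nN=\beta_1F^{f-2}\pi_{n-10}N$.
\end{lemma}

\begin{proof}
Write the $r$th page as $Z_r/B_r$ with $B_r\subseteq Z_r\subseteq\E$. We
prove two statements by induction on $r\geq5$.
\begin{enumerate}
\item[(i)] $Z_r(n,s)=\beta_1Z_r(n-10,s-2)$ for $s\geq f$.
\item[(ii)] If $g\in\E(n-11,s;N)$ with $s\geq f+r-2$, and
$\beta_1g\in B_r$, then $g\in B_r$.
\end{enumerate}
For $r=5$ these are the hypotheses. Assume them for $r$.

Let $e\in Z_{r+1}(n,s)$ with $s\geq f$, and write $e=\beta_1a$ with
$a\in Z_r$. Then $\beta_1d_ra=0$ modulo $B_r$, and $d_ra$ has filtration
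$s+r-2$. By (ii), $a\in Z_{r+1}$. This proves (i) for $r+1$.

Next let $g$ have filtration $s\geq f+r-1$, with $\beta_1g\in B_{r+1}$.
Then $\beta_1g\equiv d_re$ modulo $B_r$ for some $e\in Z_r(n,s+2-r)$. By
(i), $e=\beta_1a$ with $a\in Z_r$. Now (ii) gives $g\equiv d_ra$ modulo
$B_r$, so $g\in B_{r+1}$. This proves (ii) for $r+1$.

For large $r$, statement (i) says that $\beta_1$ maps
$\gr^{s-2}\pi_{n-10}N$ onto $\gr^s\pi_nN$ for all $s\geq f$. The
filtration is finite, so the lemma follows.
\end{proof}

\section{The order of a representative}\label{sec:three}

\begin{proposition}\label{prop:order}
Every representative of $\xclass$ has order three.
\end{proposition}

\begin{proof}
For $0\leq i\leq5$, the pair $(n,f)=(153-10i,19-2i)$ satisfies
$n<17f-22$. By Lemma~\ref{lem:range}, Lemma~\ref{lem:compare} applies to
each of these six pairs. Therefore
\[
F^{19}\pi_{153}\Sph=\beta_1^6F^7\pi_{93}\Sph=0 .
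\]
Parts (2) and (3) of Lemma~\ref{lem:data} show that $\gr^{15}$ and
$\gr^{11}$ vanish in stem $153$, so $F^{11}\pi_{153}\Sph=0$. Part (2) then
shows that $3$ kills $F^7\pi_{153}\Sph$. Any representative of $\xclass$
differs by an element of this subgroup from the class $X$ of
Proposition~\ref{prop:perm}, and $3X=0$.
\end{proof}

\section{The lift to \texorpdfstring{$M_3$}{M3}}\label{sec:lift}

\begin{lemma}\label{lem:torsion}
The map $v_1^2$ annihilates $F^6\pi_{158}M$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:range} applies to $(158,s)$ for every $s\geq10$. Together
with Lemma~\ref{lem:data}(4) and sparseness, this verifies the hypotheses
of Lemma~\ref{lem:compare} for $N=M$ and $(n,f)=(158,6)$. So every element
of $F^6\pi_{158}M$ has the form $\beta_1U$ with $U\in\pi_{148}M$.

It remains to recall why $v_1^2\beta_1$ acts trivially on $\pi_*M$
(compare \cite{Toda}). Let $\mu\colon M\wedge M\to M$ be the
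multiplication with unit $q_0$. The maps $v_1\mu$ and $\mu(v_1\wedge1)$
agree on $\Sigma^4M\wedge\Sph$. They are therefore equal, since
$[\Sigma^5M,M]=0$ by (a). Hence
\[
v_1^2(\beta_1U)=v_1^2\mu(q_0\beta_1\wedge U)=\mu(v_1^2q_0\beta_1\wedge U),
\]
and $v_1^2q_0\beta_1$ lies in $\pi_{18}M$, which is zero by (a).
\end{proof}

Multiplication by $v_1^2$ embeds $\Sigma^8\BP_*M_1$ in $\BP_*M_3$.
Comparing the two defining short exact sequences gives
\begin{equation}\label{eq:shift}
\delta_3(v_1^2a)=\delta_1a\qquad\text{for }a\in\E(*,*;M_1).
\end{equation}
Let $w$ be the class of Lemma~\ref{lem:cobar}.

\begin{proposition}\label{prop:lift}
For each representative $X_0$ of $\xclass$ there is a class
$z\in\pi_{167}M_3$ with $\partial_0\partial_3z=X_0$ and $[z]=v_1^2w$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:order}, $X_0=\partial_0y$ for some
$y\in\pi_{154}M$. Both $[y]$ and $\delta_1w$ map to $\xclass$ under
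$\delta_0$, so by (c) they differ by a multiple of $q_0\beta_{10}$. Since
$\beta_{10}$ is a permanent cycle, we may alter $y$, without changing
$\partial_0y$, so that $[y]=\delta_1w$. Then $[v_1y]=v_1\delta_1w=0$, and
so $v_1y\in F^6\pi_{158}M$. Lemma~\ref{lem:torsion} gives $v_1^3y=0$.
Choose $z$ with $\partial_3z=y$.

By \eqref{eq:shift}, the difference $[z]-v_1^2w$ is killed by $\delta_3$,
so it comes from $\E(167,1;M)$. By (c), that group is spanned by
$v_1^{41}\alpha_1$, which maps to zero in $\E(167,1;M_3)$. Thus
$[z]=v_1^2w$.
\end{proof}

\section{Detection of the family}\label{sec:detect}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:perm} and Lemma~\ref{lem:data}(1) show that
$\xclass$ is a permanent cycle generating
$\gr^3\pi_{153}\Sph\cong\mathbb Z/3$. Let $X_0$ be any representative.
Choose $z$ as in Proposition~\ref{prop:lift} and define $X_k$ by
\eqref{eq:family}. The map $V$ induces $v_2^9$, so \eqref{eq:shift} gives
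\[
[X_k]=\delta_0\delta_3(v_2^{9k}v_1^2w)=\delta_0\delta_1(v_2^{9k}w).
\]
By \eqref{eq:product},
\[
[\alpha_1X_k]=\alpha_1[X_k]=\pm\beta_5\beta_{6+9k/3},
\]
which is the congruence \eqref{eq:main-relation}. This class is nonzero,
so $[X_k]\neq0$ and $X_k$ has filtration exactly three. Being a nonzero
element in the image of $\partial_0$, it has order three.

Finally, \eqref{eq:main-relation} and \eqref{eq:detector} give
\[
h(\alpha_1)\,h(X_k)=\pm h(\beta_5\beta_{6+9k/3})\neq0 .
\]
Hence $h(X_k)$ is a nonzero element of
$\pi_{153+144k}\Jconn=\F\{\partial(\beta\Delta^{6(k+1)})\}$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Bel}
E.~Belmont and G.~Wang,
data for the $3$-primary Adams--Novikov $E_2$-page, computed with
Belmont's adaptation of Wang's program \texttt{MinimalResolution},
revision \texttt{f530898}. The computation is described in \cite[\S1]{BS}.
\end{thebibliography}

\end{document}
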